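\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Pf}{Pf}

\title{Matchcircuits of Asymptotically Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xia proved that a $k$-bit matchgate can be simulated by $O(k^4)$
single and two-bit matchgates. We determine the worst-case number of two-bit
gates up to lower order terms. Over $\mathbb C$ it is $k^2/2+O(k^{3/2})$, and
this size is attained in depth $O(k)$. The matchgate may be non-unitary or
singular, and may have omittable nodes. For unitary even gates, $\binom k2$
two-bit gates are known to suffice; we show that this exact bound fails in
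general for every $k\ge3$. Over an arbitrary field, the worst case lies
between $\binom k2$ and $(k-1)(k+4)$.
\end{abstract}

\section{Introduction}

Matchgates and matchcircuits were introduced by Valiant \cite{val} in order to
evaluate a class of quantum circuits by Pfaffians. He asked whether gates on
more than two bits add any power. Li and Xia \cite{lx} showed that they do
not: the nonsingular character matrices form a group, and every $k$-bit
matchgate is simulated by $O(k^4)$ gates on at most two bits. This leaves the
question of how many two-bit gates are really needed.

The question is well understood for unitary even gates, which are the
evolutions of free fermions \cite{knill}. Jozsa and Miyake \cite{jm} gave the
bound $O(k^3)$, and Givens rotations give $O(k^2)$ gates in linear depth
\cite{jiang}. Camps, K\"okc\"u et al.\ \cite{camps,kokcu} compress every
circuit of such gates to $\binom k2$ two-bit gates. More recently, Langer et
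al.\ \cite{langer} found optimal unitary circuits for preparing Gaussian
states, and Casas, Garc\'ia-Mart\'in and Zhang \cite{casas} studied optimal
synthesis of the matchgates which are also Clifford gates. For general
matchgates, Knill \cite{knill} and Jozsa, Miyake and Strelchuk \cite{jms}
described the two-bit gates in terms of the Clifford algebra. Bravyi
\cite{bravyi} realized every matchgate tensor by a planar graph of quadratic
size, though not as a circuit on a fixed number of bits.

The sharp unitary bound rests on positivity: every subspace of a Euclidean
space is nondegenerate. For general matchgates the corresponding quadratic
form has isotropic vectors, and the rotations may not exist. Elimination can
be repaired, but the repair doubles the number of gates. Since character
matrices may be singular, there is also no group in which to eliminate.

In this paper we show that the factor two can be avoided. Every complex
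$k$-bit matchgate is simulated by $k^2/2+O(k^{3/2})$ two-bit gates in depth
$O(k)$. Both the constant $1/2$ and the order of the depth are optimal. We
also show that the obstruction caused by isotropic vectors is real, as some
nonsingular even gates need more than $\binom k2$ two-bit gates. To our
knowledge, the constant $1/2$ was not previously known for all non-unitary
gates, even the nonsingular ones.

Section \ref{s:def} fixes the definitions and quotes the results we use.
Section \ref{s:res} states the theorems and outlines the method. In section
\ref{s:frames} we translate the problem into linear algebra and obtain a
quadratic bound over every field. Section \ref{s:half} proves the main
theorem, and section \ref{s:low} proves the lower bounds.

\section{Definitions}\label{s:def}

\subsection{Matchgate}

Let $\F$ be a field. A \emph{$k$-bit matchgate} is a graph on the nodes
$1,\dots,n$ with weights in $\F$. Bit $j\in[k]$ has the input node $j$ and the
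output node $n+1-j$. The remaining nodes are \emph{inner}, and some of them
are declared \emph{omittable}. Let $W$ be the skew-symmetric adjacency matrix.
The \emph{character matrix} has rows and columns indexed by the subsets of
$[k]$, and entries
\[
 \chi(P,Q)=\varepsilon(P)\varepsilon(Q)\sum_S\Pf(W|_S),\qquad
 \varepsilon(P)=(-1)^{\#\{(p,z)\,:\,p\in P,\ z\in[k]\setminus P,\ p<z\}} .
\]
Here $S$ consists of the inputs of the bits in $P$, the outputs of the bits in
$Q$, all non-omittable inner nodes, and any set of omittable nodes. This is
the definition of \cite{val,lx}, indexed by the external nodes which are kept
rather than deleted; $\varepsilon(P)\varepsilon(Q)$ is the modifier. The
matrix acts on $(\F^2)^{\otimes k}$, with basis vectors $e_P$.

A matrix is \emph{even} (\emph{odd}) if its $(P,Q)$ entry vanishes whenever
$|P|+|Q|$ is odd (even). It is \emph{homogeneous} if it is even or odd. A
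matchgate is \emph{standard} if it has exactly one inner node, and this node
is omittable.

\subsection{Properties of character matrices}

A scalar multiple of a character matrix is a character matrix: add two
consecutive inner nodes joined by an edge. We also need the following two
results, both recalled in \cite[Section 2.3]{lx}.

\begin{thm}[\cite{val}]\label{t:prod}
The product of two $k$-bit character matrices is a character matrix.
\end{thm}

\begin{thm}[\cite{cc}]\label{t:std}
A character matrix with $\chi(\emptyset,\emptyset)=1$ is the character matrix
of a standard matchgate.
\end{thm}

\subsection{Matchcircuit}

As in \cite{val,lx}, a \emph{matchcircuit} is a sequence of matchgates, each
of which is a diagonal gate on any bits, a homogeneous gate on consecutive
bits, or an arbitrary gate on the bits $1,\dots,r$ for some $r$. Its character
matrix is the product of the matrices of its gates, each tensored with the
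identity on the other bits. It has \emph{level $k$} if every gate has at most
$k$ bits. Its \emph{depth} is the least number of layers, each made of gates
on disjoint bits, into which it can be arranged.

\subsection{Quadratic spaces and spinors}

A quadratic form $q$ has the polar form $B(u,v)=q(u+v)-q(u)-q(v)$.
Orthogonality, rank, radical and nondegeneracy refer to $B$. A vector is
\emph{singular} if $q(v)=0$. A \emph{hyperbolic plane} is a nondegenerate
plane with a nonzero singular vector, and a space is \emph{split} if it is an
orthogonal sum of hyperbolic planes. A \emph{Lagrangian} of a split space is a
subspace of half the dimension on which $q$ vanishes. We use Witt's extension
and cancellation theorems freely. In particular, the orthogonal complement of
a split subspace of a split space is split.

Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_n$. The left
multiplications by the $\xi_i$ and the left derivatives $\partial_i$ span a
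split space of operators, with $u^2=q(u)I$. For a $2$-form
$\omega=\sum_{i<j}\omega_{ij}\xi_i\xi_j$ put
$\exp\omega=\prod_{i<j}(1+\omega_{ij}\xi_i\xi_j)$. Its coefficients are the
principal Pfaffians of $(\omega_{ij})$. In every characteristic,
$\exp(\omega+\ell\ell')=(1+\ell\ell')\exp\omega$ for $1$-forms $\ell,\ell'$.
A nonzero $f\in\Lambda$ is a \emph{pure spinor} if its annihilator in the
space of operators has dimension $n$, in which case the annihilator is a
Lagrangian.

\begin{thm}[Cartan, Chevalley; {\cite[Chapters II, III]{chev}}]\label{t:chev}
Over any field:
\begin{enumerate}
\item[(a)] Each Lagrangian annihilates exactly one line of $\Lambda$, and this
line is even or odd.
\item[(b)] The pure spinors with constant term $1$ are exactly the elements
$\exp\omega$.
\item[(c)] Each isometry of the space of operators is conjugation by an
invertible even or odd operator on $\Lambda$.
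\end{enumerate}
\end{thm}

\section{The results and an outline of the proofs}\label{s:res}

\begin{thm}\label{t:main}
Let $\F$ be a field of characteristic other than $2$ in which every element is
a square, for instance $\mathbb C$. Every $k$-bit character matrix over $\F$
is the character matrix of a level $2$ matchcircuit on $k$ bits of depth
$O(k)$, which consists of at most
\[
 \tfrac12k^2+O(k^{3/2})
\]
even two-bit gates on adjacent bits and at most $k+2$ single-bit gates. The
implied constants are absolute.
\end{thm}

\begin{thm}\label{t:any}
Over an arbitrary field, the same holds with at most $(k-1)(k+4)$ two-bit
gates.
\end{thm}

\begin{thm}\label{t:low}
Over every field, some nonsingular even $k$-bit character matrix requires at
least $\binom k2$ two-bit gates, and hence depth at least $k-1$, in every
level $2$ matchcircuit on $k$ bits. Over the fields of theorem \ref{t:main},
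and for every $k\ge3$, some such matrix requires at least $\binom k2+1$
two-bit gates.
\end{thm}

\begin{cor}\label{c:circ}
Over the fields of theorem \ref{t:main}, a level $k$ matchcircuit with $s$
gates has the same character matrix as a level $2$ matchcircuit on the same
bits with at most $s\,(k^2/2+O(k^{3/2}))$ two-bit gates.
\end{cor}

The proofs go as follows. After $O(k)$ gates have removed the omittable nodes,
a matchgate is described by a Lagrangian $L\subset V\oplus V'$, where $V$ and
$V'$ are split of dimension $2k$. The bits define a chain of nondegenerate
subspaces in each of $V$ and $V'$, and a two-bit gate changes one member of
one chain. We must reach chains along which $L$ decomposes. Peeling off one
bit at a time gives theorem \ref{t:any}. This is the elimination of
\cite{reck,jiang} with every sweep done twice, and we claim no novelty for the
method.

For theorem \ref{t:main} we cut $L$ in half and recurse, somewhat as a Bene\v s
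network \cite{benes} routes a permutation. There are three phases.

\smallskip\noindent\textbf{Phase 1.} Write $V$ and $V'$ as sums of $k$ planes
which are compatible with $L$, and which follow the two chains up to an error
of dimension $O(\sqrt k)$.

\smallskip\noindent\textbf{Phase 2.} Take a generic line in each plane. The
lines span subspaces $U\subset V$ and $U'\subset V'$ along which $L$ splits.

\smallskip\noindent\textbf{Phase 3.} Gather each of $U$ and $U'$ into the
first $k/2$ bits with $k^2/8+O(k^{3/2})$ gates.

\smallskip
The key fact is lemma \ref{l:generic}: one generic line from each plane always
spans a nondegenerate subspace. It removes the isotropic obstruction at every
gate of phase 3 simultaneously. The cost satisfies
$c(k)\le2c(k/2)+k^2/4+O(k^{3/2})$, which gives the theorem.

We bound size and depth only, and do not analyse the time needed to find the
circuit. The exact second order term remains open, as does the leading
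constant over fields such as $\mathbb Q$ or $\F_2$, where we place it between
$1/2$ and $1$.

\section{From character matrices to frames}\label{s:frames}

In this section $\F$ is arbitrary.

\subsection{Pure matrices}

The dictionary of this subsection is essentially known
\cite{knill,bravyi,jms}. We derive it in order to cover all fields, singular
matrices and the modifier.

Let $c_je_P=(-1)^{\#\{p\in P:p<j\}}e_{P\cup\{j\}}$ for $j\notin P$, let
$c_je_P=0$ for $j\in P$, and let $a_j=c_j^{T}$. Put
$V_j=\langle a_j,c_j\rangle$ and $V=V_1\oplus\dots\oplus V_k$. This is an
orthogonal sum of hyperbolic planes, with $v^2=q(v)I$ and $vw+wv=B(v,w)I$. The
elements of $V_j$ have the form
$Z^{\otimes(j-1)}\otimes u\otimes I$, where $u$ is antidiagonal and $Z$ is the
single-bit parity matrix. Let $\gamma_j=a_j+c_j$. It flips bit $j$ up to
signs, it normalizes every $V_i$, and $\gamma_j^2=I$. Put
$\gamma_P=\prod_{j\in P}\gamma_j$.

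Let $\Lambda$ be the exterior algebra on $x_1,\dots,x_k,y_k,\dots,y_1$. Write
$x_P$ for the increasing product and $y_Q$ for the decreasing product, and
define a linear bijection from $\Lambda$ to matrices by
$N(x_Py_Q)=e_Pe_Q^T$. Then
\begin{equation}\label{e:rules}
 N(x_jf)=c_jN(f),\qquad N(\partial_{x_j}f)=a_jN(f),\qquad N(fy_j)=N(f)a_j .
\end{equation}
If $f$ has parity $\pi$, we also have $N(y_jf)=(-1)^\pi N(f)a_j$ and
$N(\partial_{y_j}f)=-(-1)^\pi N(f)c_j$. So for a homogeneous $A=N(f)$, the
annihilator of $f$ is identified with
\[
 L(A)=\{(v,w)\in V\oplus V: vA=Aw\},
\]
where $V\oplus V$ carries the form $q(v)-q(w)$. The identification respects
the index $j$. We call $A$ \emph{pure} if $f$ is a pure spinor, that is, if
$A$ is nonzero and homogeneous and $L(A)$ is a Lagrangian. An invertible
homogeneous matrix is pure exactly when it normalizes $V$. Hence its inverse
is then pure, and multiplication by it preserves purity.

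\begin{lem}\label{l:std}
The character matrices of standard matchgates are exactly the matrices
$N((1+\ell)\exp\omega)$, with $\ell$ a $1$-form and $\omega$ a $2$-form. Every
$N(\ell\exp\omega)$ is also a character matrix.
\end{lem}

\begin{proof}
Give the inner node a variable $\tau$, placed between the $x$'s and the $y$'s.
The $2$-form of the graph is $\omega+\tau\ell$, where $\omega$ and $\ell$ are
arbitrary and do not involve $\tau$. Its exponential is
$\exp\omega+\tau\ell\exp\omega$. Let $p=|P|$ and $r=|Q|$. Since
$x_P\tau y_Q=(-1)^p\tau x_Py_Q$, the sum of Pfaffians in $\chi(P,Q)$ is
$(-1)^{p(p+r)}$ times the coefficient of $x_Py_Q$ in $(1+\ell)\exp\omega$.

We have $\varepsilon(P)=(-1)^{\binom p2}\prod_{j\in P}(-1)^{k-j}$. The
products over $P$ and $Q$ are absorbed by multiplying $x_j$ and $y_j$ by
$(-1)^{k-j}$. The remaining sign has exponent
\[
 \tbinom p2+\tbinom r2+p(p+r)\equiv\delta(\delta+1)/2\pmod 2,
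 \qquad\delta=p-r .
\]
This sign is $+,+,-$ for $\delta=-1,0,1$, and it flips when $\delta$ changes
by $2$. It is therefore absorbed by negating the $xx$ and $yy$ terms of
$\omega$ and the $x$ terms of $\ell$. This proves the first claim. Declaring
the inner node non-omittable keeps just the odd part, which gives the second.
\end{proof}

\begin{lem}\label{l:struct}
Let $A$ be a nonzero matrix.
\begin{enumerate}
\item[(i)] $A$ is a homogeneous character matrix if and only if it is pure.
\item[(ii)] If $A$ is a character matrix, then $A=(I+v)A_0(I+w)$ with $A_0$
pure and with $v,w\in V$ singular.
\item[(iii)] If $A$ is a diagonal character matrix, it is a tensor product of
single-bit diagonal gates.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma_j=N\bigl((x_j+y_j)\exp\sum_{i\ne j}x_iy_i\bigr)$, so
$\gamma_j$ is a character matrix by lemma \ref{l:std}. It is also pure. Choose
a nonzero entry $(P,Q)$ of $A$, and scale $\gamma_PA\gamma_Q^{-1}$ to a matrix
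$A'$ with $A'(\emptyset,\emptyset)=1$. Then $A'$ is a character matrix, or
pure, or homogeneous, exactly when $A$ is.

If $A$ is pure, then $A'=N(\exp\omega)$, which is a character matrix. If $A$
is a character matrix, then $A'=N((1+\ell)\exp\omega)$ by theorem \ref{t:std}
and lemma \ref{l:std}. If $A$ is moreover homogeneous, then $\ell=0$, so $A$
is pure. This proves (i).

Split $\ell=\ell_x+\ell_y$ into its $x$ and $y$ terms. Then
\[
 (1+\ell)\exp\omega=(1+\ell_x)\exp(\omega-\ell_x\ell_y)(1+\ell_y).
\]
By \eqref{e:rules} this proves (ii) for $A'$. It follows for $A$ because
$\gamma_P$ and $\gamma_Q$ normalize $V$.

In (iii) we have $P=Q$, and $A'$ is diagonal. So $\ell=0$ and
$\omega=\sum_j\omega_jx_jy_j$, and $A'$ is a tensor product of diagonal
matrices. Conjugation by $\gamma_P$ preserves this form. Nonzero single-bit
diagonal matrices are pure, and so are gates.
\end{proof}

\subsection{Frames and moves}

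A \emph{frame} $\cF$ of a split space of dimension $2k$ is a chain
$0=F_0\subset F_1\subset\dots\subset F_k$ of split subspaces with
$\dim F_j=2j$. Its \emph{$j$-th plane} is $F_j\cap F_{j-1}^\perp$. The
\emph{standard frame} of $V$ has the planes $V_j$. A \emph{move at $j$}, for
$1\le j<k$, passes to a frame which differs at most in the member $F_j$.
Chains of nondegenerate subspaces also appear in the theory of Phan geometries
\cite{dkm}.

A \emph{ladder} is a sequence of moves at consecutive decreasing positions,
and a \emph{mirror ladder} is one at consecutive increasing positions. The
depth of a sequence of moves is that of a circuit with a gate on the bits
$j,j+1$ for each move at $j$. A run of $r$ ladders has depth at most $2r+k$:
perform the move at $j$ of the $i$-th ladder at time $2i+k-j$. The same bound
holds for mirror ladders.

\begin{lem}\label{l:ladder}
Let $s\le t$ and $X=F_t\cap F_{s-1}^\perp$.
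\begin{enumerate}
\item[(i)] A vector of $X$ can be brought into the $s$-th plane by one ladder,
at the positions $t-1,\dots,s$.
\item[(ii)] A hyperbolic plane in $X$ can be made the $s$-th plane by two such
ladders.
\end{enumerate}
The same holds for the $t$-th plane, with mirror ladders.
\end{lem}

\begin{proof}
Every nonzero vector $x$ of a split space lies in a hyperbolic plane. Indeed,
the singular vectors span the space, so some singular $y$ has $B(x,y)\ne0$,
and we take $\langle x,y\rangle$. Hence a move at $j$ can bring the component
of a vector in the planes $j,j+1$ into plane $j$. Doing so for
$j=t-1,\dots,s$ proves (i).

For (ii) we may assume $s<t$. Let $x,y$ span the given plane. Bring $x$ into
plane $s$. Then use the moves at $t-1,\dots,s+1$ to bring the component of $y$
orthogonal to plane $s$ into plane $s+1$. One move at $s$ finishes the proof.
The last claim follows by reversing the order of the planes.
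\end{proof}

Now let $V,V'$ be split of dimension $2k$, and let $L$ be a Lagrangian of
$V\oplus V'$ for the form $q-q'$. A pair of split subspaces $U\subset V$,
$U'\subset V'$ of equal dimension \emph{splits} $L$ if
\begin{equation}\label{e:split}
 \dim L\cap(U\oplus U')\ge\dim U .
\end{equation}
In that case $L_1=L\cap(U\oplus U')$ is a Lagrangian of $U\oplus U'$. The
projection of $L$ to $U\oplus U'$ is orthogonal to $L_1$, so it lies in $L_1$.
Thus $L=L_1\oplus L_2$, with $L_2$ a Lagrangian of
$U^\perp\oplus U'^\perp$. A pair of frames \emph{diagonalizes} $L$ if, for
every $j$, their $j$-th planes split $L$.

Let $c(k)$ be the least number such that every pair of frames can be turned,
for every $L$, into a pair which diagonalizes $L$, using at most $c(k)$ moves
on the two frames together.

\begin{lem}\label{l:real}
Every $k$-bit character matrix $A$ is realized by at most $c(k)+4(k-1)$ even
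two-bit gates on adjacent bits and $k+2$ single-bit gates. If $A$ is
homogeneous, all these gates can be taken homogeneous. If the diagonalizing
moves have depth $O(k)$, then so does the circuit.
\end{lem}

\begin{proof}
\emph{Moves are gates.} Suppose that $m$ moves lead from the standard frame to
$\cF$. We claim that there is a product $C$ of $m$ invertible even two-bit
gates, at the positions of the moves, such that $CV_jC^{-1}$ is the $j$-th
plane of $\cF$ for all $j$.

By induction, and after conjugating by the product found so far, it is enough
to treat one move at $j$ from the standard frame. Such a move is effected by
an isometry of $V_j\oplus V_{j+1}$. By theorem \ref{t:chev}(c), the isometry
is conjugation by an invertible pure two-bit matrix $g$. If $g$ is odd we
replace it by $g\gamma_1$, which has the same effect on the frame. Placed on
the bits $j,j+1$, the even matrix $g$ commutes with every other $V_i$. Both
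$g$ and $g^{-1}$ are gates by lemma \ref{l:struct}(i). The claim follows.

\emph{Pure matrices.} Let $A$ be pure. Diagonalize $L(A)$ starting from the
standard frames, and let $C,C'$ be the two corresponding products. Then
$A'=C^{-1}AC'$ is pure, and $L(A')$ is a direct sum of Lagrangians of the
spaces $V_j\oplus V_j$. The $j$-th of these annihilates a pure spinor $f_j$ in
the variables $x_j,y_j$. The product $f_1\cdots f_k$ is annihilated by all of
them, so $A'=N(f_1\cdots f_k)$ after rescaling $f_1$, by theorem
\ref{t:chev}(a).

To put the monomials in the order $x_Py_Q$, we move $y_j$ past
$f_{j+1}\cdots f_k$. As the factors are homogeneous, this only multiplies
$y_j$ by a fixed sign. So $A'$ is a tensor product of $k$ homogeneous
single-bit gates, and $A=CA'C'^{-1}$ is the required circuit.

\emph{General matrices.} The zero matrix is realized by a zero single-bit
gate. Otherwise write $A=(I+v)A_0(I+w)$ by lemma \ref{l:struct}(ii). One
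ladder gives a product $C$ of $k-1$ gates with $v_1=C^{-1}vC\in V_1$. Then
$I+v=C(I+v_1)C^{-1}$. The matrix $I+v_1$ acts on the first bit only, where it
has the form $N((1+\ell)\exp(x_1y_1))$, so it is an allowed gate. We treat
$I+w$ in the same way.
\end{proof}

\subsection{Peeling off one bit}

Put $K=\{v:(v,0)\in L\}$ and $K'=\{v':(0,v')\in L\}$. The projection of $L$ to
$V$ lies in $K^\perp$ and has dimension $2k-\dim K'$. So $\dim K\le\dim K'$,
and by symmetry the two dimensions are equal. Call the common value $d$, the
\emph{defect} of $L$. The projections of $L$ are then exactly $K^\perp$ and
$K'^\perp$. Hence there is an isometry
$\varphi:K^\perp/K\to K'^\perp/K'$ of split spaces of dimension $2(k-d)$ with
\begin{equation}\label{e:L}
 L=\{(v,v')\in K^\perp\oplus K'^\perp:\varphi(v+K)=v'+K'\}.
\end{equation}

\begin{lem}\label{l:peel}
With at most two ladders on each frame, we can make the first planes split
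$L$, as follows.
\begin{enumerate}
\item[(i)] If $d>0$, we use at most $2(k-1)$ moves, and the remaining
Lagrangian has defect $d-1$.
\item[(ii)] If $d<k$, we use at most $4(k-1)$ moves, and the remaining
Lagrangian has defect $d$. If $d=0$, then $2(k-1)$ moves suffice.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), bring a nonzero $v\in K$ and a nonzero $v'\in K'$ into the first
planes. The vectors $(v,0)$ and $(0,v')$ give \eqref{e:split}, and $K$ meets
the first plane in a line.

For (ii), lift a hyperbolic plane of $K^\perp/K$ to $K^\perp$, and lift its
image under $\varphi$ to $K'^\perp$. The two lifts split $L$ by \eqref{e:L},
and the first one meets $K$ trivially. Make them the first planes by lemma
\ref{l:ladder}. If $d=0$, we may choose the first lift to be the first plane
already.
\end{proof}

\subsection{Proof of theorem \ref{t:any}}

\begin{proof}
Apply lemma \ref{l:peel}(i) until the defect is zero, and then apply lemma
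\ref{l:peel}(ii). This gives $c(k)\le\sum_{n\le k}2(n-1)=k(k-1)$. Each frame
undergoes at most $2k$ ladders, so the depth is $O(k)$. Now apply lemma
\ref{l:real}.
\end{proof}

\section{The halving construction}\label{s:half}

In this section $\F$ is as in theorem \ref{t:main}. It is then infinite, and
every nondegenerate space of even dimension is split. A property is
\emph{generic} if it holds on a nonempty Zariski open subset of an affine
space of parameters. Finitely many generic properties can be satisfied at
once. We shall often use that a subspace of codimension at most $e$ in a
nondegenerate space of dimension $n$ has rank at least $n-2e$.

\subsection{Generic halves}

We use Rado's theorem in its defect form \cite{rado,perfect}. Subsets
$\Phi_1,\dots,\Phi_m$ of a finite-dimensional vector space contain $r$
independent vectors, taken from distinct $\Phi_i$, if and only if
$\dim\langle\bigcup_{i\in J}\Phi_i\rangle+m-|J|\ge r$ for every
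$J\subseteq[m]$. The perturbation of a matrix of maximal rank in the next
proof is familiar from algebraic matching theory; see \cite{geelen}.

\begin{lem}\label{l:generic}
Let a nondegenerate space be the direct sum of planes $E_1,\dots,E_m$, which
need not be orthogonal or nondegenerate. For generic
$(u_1,\dots,u_m)\in\prod E_i$, the Gram matrix $\Gamma(u)=(B(u_i,u_j))$ is
nonsingular.
\end{lem}

\begin{proof}
For $S\subseteq[m]$, let $R_S$ be the radical of $\sum_{i\in S}E_i$. We attach
to $u$ the following $m$ linear functionals on $R_S$:
\[
 \phi_i(z)=\det(u_i,z_i)\quad(i\in S),\qquad
 \phi_i(z)=B(u_i,z)\quad(i\notin S).
\]
Here $z_i$ is the component of $z$ in $E_i$, and the determinant is taken in a
fixed basis of $E_i$. We claim that they span $R_S^*$ for generic $u$.

As $u_i$ varies, $\phi_i$ ranges over a subspace $\Phi_i\subseteq R_S^*$ of
dimension at most $2$. The $\Phi_i$ with $i\in S$ span $R_S^*$, because $z$ is
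determined by its components. The $\Phi_i$ with $i\notin S$ also span $R_S^*$,
because an element of $R_S$ orthogonal to those $E_i$ is orthogonal to the
whole space. So for $J\subseteq[m]$ and $\rho=\dim\sum_{i\in J}\Phi_i$,
\[
 \rho+2|S\setminus J|\ge\dim R_S,\qquad
 \rho+2|([m]\setminus S)\setminus J|\ge\dim R_S .
\]
The average of these inequalities is Rado's condition with $r=\dim R_S$. Hence
the functionals span for some $u$. Spanning is an open condition, so the claim
follows.

Now choose $u$ such that all $u_i\ne0$, the rank of $\Gamma(u)$ is maximal,
and the claim holds for every $S$. Suppose that $\Gamma(u)\lambda=0$ for a
nonzero $\lambda\in\F^m$. Put $z=\sum\lambda_iu_i\ne0$ and
$S=\{i:\lambda_i\ne0\}$.

Fix $i\in S$ and $x\in E_i$. Replace $u_i$ by $u_i+tx$, and call the Gram
matrix $\Gamma_t$. Its rank over $\F(t)$ equals its rank at $t=0$. By Cramer's
rule, $\lambda$ extends to a kernel vector $\lambda(t)$ which is regular at
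$0$. Differentiate $\Gamma_t\lambda(t)=0$ at $0$ and multiply on the left by
$\lambda^T$. This gives
\[
 0=\lambda^T\Gamma'_0\lambda=2\lambda_iB(x,z).
\]
So $z$ is orthogonal to $E_i$ for every $i\in S$, that is, $z\in R_S$. But
$z_i$ is a multiple of $u_i$ for $i\in S$, and $z$ is orthogonal to every
$u_i$. Thus all the functionals $\phi_i$ vanish at $z$, which contradicts the
claim.
\end{proof}

\subsection{The gathering lemma}

We first show that frames with nearly equal members are few moves apart.

\begin{lem}\label{l:near}
Let $\cF,\cG$ be frames with $\dim(F_j\cap G_j)\ge2j-e$ for all $j$, where $e$
is a positive integer. Then at most $4ek$ moves, of depth $O(k)$, lead from
$\cF$ to $\cG$.
\end{lem}

\begin{proof}
Let $t(s)=\min(s+e,k)$. The space $F_{t(s)}\cap G_{t(s)}$ has rank at least
$2s$. We can therefore choose inductively a frame $\mathcal M$ with
$M_s\subseteq F_{t(s)}\cap G_{t(s)}$ for all $s$: the orthogonal complement of
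$M_{s-1}$ in this space has rank at least $2$, so it contains a nondegenerate
plane.

Start from $\cF$. For $s=1,\dots,k$, put the $s$-th plane of $\mathcal M$ in
place by lemma \ref{l:ladder}(ii), with $t=t(s)$. This takes at most $2e$
moves. It leaves the members of index at least $t(s)$ unchanged, so the next
step is possible. Thus $2k$ ladders, with at most $2ek$ moves in all, lead
from $\cF$ to $\mathcal M$. Do the same for $\cG$, and reverse those moves.
\end{proof}

\begin{lem}\label{l:gather}
Let $k=2h$, let $e$ be a positive integer, and let $\cF$ be a frame of $V$.
Let $V=E_1\oplus\dots\oplus E_k$ be a direct sum of planes, and suppose that
$D_j=E_1+\dots+E_j$ satisfies $\dim(D_j\cap F_j)\ge2j-e$ for all $j$. Then for
generic $u\in\prod E_i$, the space $U=\langle u_1,\dots,u_k\rangle$ is
nondegenerate of dimension $k$, and at most
\[
 k^2/8+k/4+20ek
\]
moves, of depth $O(k)$, lead from $\cF$ to a frame whose $h$-th member is $U$.
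\end{lem}

\begin{proof}
The first assertion is lemma \ref{l:generic}. We construct the moves in three
steps.

\smallskip\noindent\textbf{Step 1: repair the chain.}
Each $D_j$ has a radical of dimension at most $2e$. Consider the linear maps
$g=1+XY$, where $X:\F^{2e}\to V$ and $Y:V\to\F^{2e}$. We claim that for
generic $(X,Y)$, the map $g$ is invertible and every $gD_j$ is nondegenerate.

These are open conditions, so it suffices to meet them separately.
Invertibility holds at $X=0$. Write $D_j=C\oplus R$, where $R$ is the radical,
with basis $(r_i)$. Choose $r_i^*\in C^\perp$ with
$B(r_i,r_l^*)=\delta_{il}$. Let $gr_i=r_i+tr_i^*$, and let $g$ be the identity
on a complement of $R$ which contains $C$. The vectors $gr_i$ are orthogonal
to $C$, and their Gram matrix is $2tI+t^2(B(r_i^*,r_l^*))$. This is
nonsingular for all but finitely many $t$, which proves the claim.

Fix such a $g$. The spaces $\tilde D_j=gD_j$ form a frame. Since $g$ fixes
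pointwise a subspace of codimension at most $2e$, we have
$\dim(\tilde D_j\cap F_j)\ge2j-3e$. By lemma \ref{l:near}, we reach this frame
in at most $12ek$ moves.

\smallskip\noindent\textbf{Step 2: gather $gU$.}
For $0\le a\le b\le h$ put
\[
 W(a,b)=\tilde D_{2a}+\langle gu_{2a+1},\dots,gu_{2b}\rangle .
\]
The nondegenerate space $\tilde D_{2b}\cap\tilde D_{2a}^\perp$ is the direct
sum of the orthogonal projections of $gE_{2a+1},\dots,gE_{2b}$. Lemma
\ref{l:generic}, applied to this space, shows that for generic $u$ every
$W(a,b)$ is nondegenerate of dimension $2(a+b)$. These spaces increase with
$a$ and with $b$. Also $W(a,a)=\tilde D_{2a}$ and $W(0,h)=gU$.

We perform rounds $b=1,\dots,h$. Before round $b$, the members of index at
most $2b-2$ are
\[
 W(0,0),W(0,1),\dots,W(0,b-1),W(1,b-1),\dots,W(b-1,b-1),
\]
and the later members are still the $\tilde D_j$. In round $b$, for
$a=b-1,\dots,0$, we replace the member of index $a+b$ by $W(a,b)$. At that
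moment its neighbours are $W(a,b-1)$ and $W(a+1,b)$, so this is a move. Each
round is a ladder. After $h(h+1)/2=k^2/8+k/4$ moves, the $h$-th member is
$gU$.

\smallskip\noindent\textbf{Step 3: pass from $gU$ to $U$.}
The space $U\cap gU$ has codimension at most $2e$ in $U$. So it contains a
nondegenerate subspace $C$ of dimension $2r$, where $r=\max(0,h-2e)$. Each of
$gU\cap C^\perp$ and $U\cap C^\perp$ is an orthogonal sum of $h-r\le2e$
hyperbolic planes.

By mirror ladders, put the planes of $gU\cap C^\perp$ at the positions
$h,h-1,\dots,r+1$. The $r$-th member is now $C$. By ladders, put the planes of
$U\cap C^\perp$ at the positions $r+1,\dots,h$. The $h$-th member is now $U$.
This step takes at most $8ek$ moves.

\smallskip
Each step consists of at most two runs of $O(k)$ ladders or mirror ladders, so
the depth is $O(k)$.
\end{proof}

\subsection{Splitting the Lagrangian}

The pairing used below is a form of the strip method for short paths through
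points in a square \cite{few}.

\begin{lem}\label{l:half}
Suppose that $k=2h>0$ and the defect $d$ of $L$ are both even. From any frames
$\cF,\cF'$, at most $k^2/4+O(k^{3/2})$ moves, of depth $O(k)$, lead to frames
whose $h$-th members split $L$.
\end{lem}

\begin{proof}
\textbf{Phase 1.} The frame $\cF$ induces filtrations on the three spaces
\[
 K,\qquad \bar V=K^\perp/K,\qquad V/K^\perp ,
\]
of dimensions $d$, $2(k-d)$ and $d$. Their $j$-th terms are $F_j\cap K$, the
image of $F_j\cap K^\perp$, and the image of $F_j$. The dimensions of these
three terms add up to $2j$. The frame $\cF'$ does the same on the other side.
We identify the two middle spaces by $\varphi$, so that $\bar V$ carries two
filtrations.

A basis is \emph{adapted} to a filtration if every term is spanned by a subset
of the basis. Any two filtrations have a common adapted basis. Choose one for
$\bar V$, and choose adapted bases of $K$, $V/K^\perp$, $K'$ and
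$V'/K'^\perp$. The \emph{level} of a basis element is the index of the first
term which contains it. An element of the basis of $\bar V$ has two levels,
one on each side.

Lift every basis element of level $j$ to a vector of $F_j$, choosing the lift
in $K^\perp$ for the elements of $\bar V$. We obtain a basis of $V$ in which
the $2j$ vectors of level at most $j$ span $F_j$. Do the same in $V'$. By
\eqref{e:L}, the two lifts $b,b'$ of an element of $\bar V$ satisfy
$(b,b')\in L$.

Next we pair up the basis elements. In each of the four outer spaces, whose
dimension $d$ is even, sort by level and pair consecutive elements. In
$\bar V$, let $s=\lceil\sqrt k\rceil$. Sort by $\cF$-level, and cut the list
into at most $s$ groups of even size at most $2s$. Within each group, sort by
$\cF'$-level and pair consecutive elements.

A pair \emph{straddles} $j$, on a given side, if exactly one of its two
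elements has level at most $j$ on that side. In each outer space at most one
pair straddles $j$. On the side of $\cF$, the straddling pairs of $\bar V$ all
lie in one group, so there are at most $s$. On the side of $\cF'$, each group
has at most one straddling pair, so again there are at most $s$. Thus on each
side at most $e=s+2$ pairs straddle any $j$.

The lifted pairs span planes $E_1,\dots,E_k$ in $V$, which we number in
increasing order of their larger level. At least $j-e/2$ and at most $j$ pairs
have both levels at most $j$, and these pairs come first. Therefore
\[
 \dim\bigl((E_1+\dots+E_j)\cap F_j\bigr)\ge2j-e .
\]
We obtain planes $E'_1,\dots,E'_k$ in $V'$ with the same property for $\cF'$.

\smallskip\noindent\textbf{Phase 2.} For each pair choose two coefficients,
and form the corresponding combination of its lifts. A pair from $\bar V$ uses
the same coefficients on both sides. This gives vectors $u_i\in E_i$ and
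$u_i'\in E_i'$. The space of coefficients maps linearly onto $\prod E_i$, and
also onto $\prod E'_i$. So for a generic choice, lemma \ref{l:gather} applies
to both $U=\langle u_i\rangle$ and $U'=\langle u'_i\rangle$.

The space $L\cap(U\oplus U')$ contains $d/2$ vectors $(u,0)$ coming from $K$,
another $d/2$ vectors $(0,u')$ coming from $K'$, and $k-d$ vectors $(u,u')$
coming from $\bar V$. These $k$ vectors are independent, and $\dim U=k$. By
\eqref{e:split}, the pair $U,U'$ splits $L$.

\smallskip\noindent\textbf{Phase 3.} Carry out the moves of lemma
\ref{l:gather} on both frames. Since $e=O(\sqrt k)$, their number is at most
$k^2/4+O(k^{3/2})$.
\end{proof}

\subsection{Proof of theorem \ref{t:main}}

\begin{proof}
We diagonalize $L$ recursively; there is nothing to do for $k\le1$. If $d$ is
odd, apply lemma \ref{l:peel}(i). If the remaining number of planes is then
odd, it exceeds the defect, and we apply lemma \ref{l:peel}(ii). This costs at
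most $6k$ moves, and leaves an even number $2h\le k$ of planes and an even
defect. Unless $h=0$, lemma \ref{l:half} now reduces the problem to two
problems on $h$ planes each, which involve disjoint bits.

Hence there is an absolute constant $C_0$ such that
\[
 c(k)\le\tfrac14k^2+C_0k^{3/2}+2\max_{h\le k/2}c(h).
\]
By induction, $c(k)\le k^2/2+Ck^{3/2}$ with $C=C_0/(1-2^{-1/2})$. The two
smaller problems are solved in parallel, so the depth is
$O(k+k/2+k/4+\cdots)=O(k)$. Lemma \ref{l:real} completes the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{c:circ}]
Replace the gates one at a time. A homogeneous gate is replaced by homogeneous
gates (lemma \ref{l:real}), which are allowed on any consecutive bits. A gate
on the first bits is replaced by the circuit of theorem \ref{t:main}. A
diagonal gate is replaced by single-bit gates (lemma \ref{l:struct}(iii)).
\end{proof}

\section{Lower bounds}\label{s:low}

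We compare a matchcircuit with a sorting network. Counting inversions in this
way is a standard device for circuits on a line; see \cite{kms,casas}. Some
care is needed here because the gates on the first two bits need not be
homogeneous.

\subsection{Matchcircuits and sorting}

Let $\hat V=\F I\oplus V$ and $\hat V_j=\F I\oplus V_1\oplus\dots\oplus V_j$.
For a matrix $g$ put $\bar g=Z^{\otimes k}gZ^{\otimes k}$. The formula
$g*z=gz\bar g^{-1}$ defines an action of the invertible matrices on all
matrices. We give $\hat V$ the quadratic form $z\bar z=\lambda^2-q(v)$, where
$z=\lambda I+v$. A matrix $g$ with $g*\hat V=\hat V$ acts as an isometry,
since $(g*z)\overline{(g*z)}=gz\bar zg^{-1}$.

\begin{lem}\label{l:act}
An invertible gate of a level $2$ matchcircuit preserves all of
$\hat V_1,\dots,\hat V_k$ under $*$, except that a non-diagonal two-bit gate
on the bits $j,j+1$ may move $\hat V_j$.
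\end{lem}

\begin{proof}
A homogeneous gate on consecutive bits is pure, and it acts by conjugation up
to sign. So it preserves $\F I$, the sum of the planes of its own bits, and
every other $V_i$. Diagonal gates reduce to this case by lemma
\ref{l:struct}(iii).

An arbitrary gate on the first $r\le2$ bits is $(I+v)g_0(I+w)$, with $g_0$
pure and with $v,w\in V_1+\dots+V_r$ singular. For $z\in V$ we have
\[
 (I+v)*I=I+2v,\qquad (I+v)*z=z+B(v,z)(I+v).
\]
Thus $I+v$, and likewise $I+w$, preserves $\hat V_i$ for every $i\ge r$.
\end{proof}

Fix a decomposition $V=E_1\oplus\dots\oplus E_k$ into planes such that
$E_1+\dots+E_j=V_1+\dots+V_j$ for all $j$, and such that the spaces
$G_i=E_{k-i+1}+\dots+E_k$ form a frame. By theorem \ref{t:chev}(c), some
invertible pure matrix $A$ conjugates the standard frame to this frame.
Replacing $A$ by $A\gamma_1$ if necessary, we take it even. Then
$A*\hat V_i=\hat G_i$, where $\hat G_i=\F I\oplus G_i$.

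By a \emph{chain} we now mean $X_1\subset\dots\subset X_k=\hat V$ with
$\dim X_j=2j+1$. Suppose that $A=g_1g_2\cdots g_n$ is a level $2$ matchcircuit
with $m$ two-bit gates. All its gates are invertible. By lemma \ref{l:act},
the chains $(g_1\cdots g_t*\hat V_j)_j$ lead from $(\hat V_j)$ to $(\hat G_j)$
by at most $m$ changes, each affecting one member.

A \emph{placement} puts the labels $1,1,2,2,\dots,k,k$ into $k$ ordered boxes,
two in each box. An \emph{inversion} is a pair of labels in different boxes,
with the strictly larger label in the earlier box. Let $\sigma(j,i)$ be the
number of labels at most $i$ in the first $j$ boxes. The placement
\emph{bounds} a chain if
\[
 \dim(X_j\cap\hat G_i)\le1+\sigma(j,i)\qquad\text{for all }i,j\in[k].
\]

\begin{lem}\label{l:sort}
Suppose that a placement bounds a chain. If the member $X_j$ is changed, then
the new chain is bounded by the placement obtained by sorting the boxes $j$
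and $j+1$. Consequently, if $m$ changes lead to $(\hat G_j)$, the original
placement has at most $4m$ inversions.
\end{lem}

\begin{proof}
Sorting replaces $\sigma(j,i)$ by
$\min\{\sigma(j+1,i),\sigma(j-1,i)+2\}$, where $\sigma(0,i)=0$, and it changes
no other value. The new $X_j$ lies in $X_{j+1}$. It contains $X_{j-1}$ with
codimension $2$ if $j>1$, and it has dimension $3$ if $j=1$. These facts give
the two required inequalities.

One sorting step removes at most four inversions. A placement which bounds
$(\hat G_j)$ has $\sigma(j,j)=2j$ for all $j$, so it has no inversions.
\end{proof}

\subsection{Proof of theorem \ref{t:low}}

\begin{proof}
We have $\dim(\hat V_j\cap\hat G_i)=1+2\max(0,i+j-k)$. So $(\hat V_j)$ is
bounded by the \emph{reversed} placement, in which box $j$ holds both copies
of $k+1-j$. This placement has $4\binom k2$ inversions, and lemma \ref{l:sort}
gives $m\ge\binom k2$. The choice $E_j=V_j$ is available over every field, and
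a layer has at most $k/2$ two-bit gates. This proves the first assertion.

Now let $\F$ be as in theorem \ref{t:main}, and let $k\ge3$. We construct
planes as above with the additional property that
\begin{equation}\label{e:bad}
 E_1+\dots+E_{j-1}+E_{j+1}\ \text{ is degenerate for every }1\le j<k .
\end{equation}
Let $\iota^2=-1$. Let $Y$ be a generic lower unitriangular $k\times k$ matrix
with all entries $Y_{r,r-1}$ equal to $\iota$, and put $T=YY^T$. The leading
principal minors of $T$ are $1$. The principal minor on
$\{1,\dots,j-1,j+1\}$ is $\iota^2+1=0$.

The principal minor on $\{i,\dots,k\}$ is nonzero for generic $Y$. For $i=1$
this is clear. For $i\ge3$, set $Y_{r,r-2}=t$ and set the other free entries
to zero; the minor then has leading term $t^{2(k-i+1)}$. For $i=2$, the minor
equals $(T^{-1})_{11}$, which is the sum of the squares of the first column of
$Y^{-1}$. By choosing the first column of $Y$, we can make that column
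$(1,-\iota,1,0,\dots,0)^T$, and the sum is then $1$.

Take a space with Gram matrix $T\otimes I_2$, and let $E_1,\dots,E_k$ be its
coordinate planes. Their leading sums form a frame, their trailing sums form a
frame, and \eqref{e:bad} holds. Identify this space with $V$ by an isometry
which takes the leading sums to the standard frame.

Consider the first change made by a circuit for the resulting matrix $A$. Say
it replaces $\hat V_j$ by $X_j$. The space $X_j$ is nondegenerate, since the
gates act as isometries. We have
\[
 X_j\cap\hat G_{k-j}\subseteq\hat V_{j+1}\cap\hat G_{k-j}=\F I\oplus E_{j+1}.
\]
If equality held, then $X_j$ would be
$\F I\oplus(E_1+\dots+E_{j-1}+E_{j+1})$, which is degenerate by \eqref{e:bad}.
So $\dim(X_j\cap\hat G_{k-j})\le2$.

Take the reversed placement, and exchange just one label between the boxes $j$
and $j+1$. The result has the same function $\sigma$ as the placement in which
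these two boxes are sorted, except that $\sigma(j,k-j)$ is $1$ instead of $2$.
By lemma \ref{l:sort} and the inequality just proved, it bounds the new chain.
It has $4\binom k2-3$ inversions. Hence $4\binom k2-3\le4(m-1)$, and so
$m\ge\binom k2+1$.
\end{proof}

\end{document}
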